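\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Ac{\mathcal{A}}
\newcommand\ep{\epsilon}
\newcommand\om{\omega}
\newcommand\tom{\widetilde{\omega}}
\newcommand\site[2]{\langle #1,#2\rangle}

\title{Sharp error bounds for the limit shape formula\\ in the generalized Sepp\"al\"ainen--Johansson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized Sepp\"al\"ainen--Johansson model, the first-passage value $F$ has the same limit shape as $\max(F_H,F_V)$, where $F_H$ and $F_V$ count only horizontal and only vertical weights. We find the order of the largest error in this approximation for every weight distribution. Within distance $n$ of the origin it is comparable to a sum of $\log_2 n$ quantiles of the weights. It is therefore always $O(\log n)$, and an integral test decides whether it is bounded. For integrable weights it is always bounded away from the critical line, and in the Bernoulli--Exponential model its supremum is exponentially distributed. When the horizontal weights are Bernoulli, we deduce convergence to the Airy$_2$ process and to the directed landscape for arbitrary vertical weights.
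\end{abstract}

\section{Introduction}

Fix $0<p<1$. Attach to each $v\in\ZZ^2$ a Bernoulli($p$) variable $B_v$ and two variables $\xi_v,\eta_v$ with values in $[0,\infty)$. All of these are independent, and their laws do not depend on $v$. No moments are assumed unless we say so. The two edges pointing into $v$ are weighted as follows.
\begin{itemize}
\item The horizontal edge from $v-e_1$ to $v$ has weight $\om_v=B_v\xi_v$.
\item The vertical edge from $v-e_2$ to $v$ has weight $\tom_v=(1-B_v)\eta_v$.
\end{itemize}
We call the horizontal edge \emph{free} if $B_v=0$, and the vertical edge \emph{free} if $B_v=1$. Exactly one free edge enters $v$. It has weight $0$, and the other edge has weight $W_v=\om_v+\tom_v$.

All paths are up-right. For $u\le v$, let $F(u;v)$ be the least total weight of a path from $u$ to $v$. Define $F_H(u;v)$ in the same way but counting only horizontal edges, and $F_V(u;v)$ counting only vertical edges. We omit $u$ when it is the origin, and write $|v|=v_1+v_2$.

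Each of $F_H$ and $F_V$ is a Sepp\"al\"ainen--Johansson (SJ) model \cite{sepp,johan}. For integrable weights, $n^{-1}F_H(\lfloor nx\rfloor,\lfloor ny\rfloor)$ converges almost surely and in $L^1$ to a convex homogeneous function $f_H(x,y)$. The limit shapes $f_V$ and $f$ of $F_V$ and $F$ are defined likewise. When $\xi\equiv1$, Sepp\"al\"ainen \cite{sepp} showed that
\begin{equation}\label{eq:sepp}
f_H(x,y)=\Big[\big(\sqrt{px}-\sqrt{(1-p)y}\big)^+\Big]^2 .
\end{equation}
We call $x=(1-p)y/p$ the \emph{critical line}. Below it, the Bernoulli SJ model converges to the Airy$_2$ process \cite{dnv} and to the directed landscape \cite{dv}. Along it, the scaling limit is the Brownian web landscape of Ransford, Vet\H{o} and Vir\'ag \cite{rvv}.

Two cases of the model $F$ have been studied in detail. For exponential weights it is the Bernoulli--Exponential model of Barraquand and Corwin \cite{bc}, who proved a Tracy--Widom limit for a point to half-line passage time. For $\xi\equiv\eta\equiv1$ and $p=1/2$ it is the random walk web distance of Vet\H{o} and Vir\'ag \cite{vv}. They showed that this distance has order $\log n$ along the critical line, and Dauvergne and Zhang \cite{dz} proved a directed landscape limit for it in the other directions.

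For general integrable weights, Ransford \cite[Theorem 2.1]{ran} proved that $f=\max(f_H,f_V)$. Equivalently, the error
\[R(v)=F(v)-\max(F_H(v),F_V(v))\ge0\]
is $o(|v|)$ along each ray. When the horizontal weights are Bernoulli, he improved this to $o(|v|^{1/3})$ in probability in directions where $f_H>0$, and obtained a one-point Tracy--Widom limit \cite[Theorem 2.2]{ran}. He also reported simulations suggesting that the error is far smaller than $o(|v|)$. The purpose of this paper is to determine its size.

\section{Main results}

For $v\in\ZZ^2_{\ge0}$ and $n\ge0$, set
\[\Delta_n=\max_{|v|\le n}R(v),\qquad M_n=\min_{|v|=n}F(v).\]
The sequence $M_n$ is non-decreasing, and its limit $M_\infty$ is the least weight of an infinite path from the origin. Let $\Phi(s)=\PP(W_v\le s)$, and define
\[a_k=\inf\{s\ge0:\Phi(s)\ge2^{-k}\}\quad(k\ge1),\qquad \Psi(n)=\sum_{1\le k\le\log_2n}a_k .\]
The quantiles $a_k$ are finite and non-increasing, so $\Psi(n)\le a_1\log_2n$.

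\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] For every realization of the weights and every $v\in\ZZ_{\ge0}^2$,
\[\max(F_H(v),F_V(v))\le F(v)\le\max(F_H(v),F_V(v))+M_{|v|}.\]
\item[(ii)] There are constants $c,C>0$, depending only on $p$, and an almost surely finite random variable $Z$ such that
\[c\Psi(n)-Z\le\Delta_n\le M_n\le C\Psi(n)+Z\qquad\text{for all }n\ge1.\]
\item[(iii)] Almost surely $\sup_vR(v)=M_\infty$. This quantity is almost surely finite if
\begin{equation}\label{eq:test}
\int_0^1\log\frac1{\Phi(s)}\,ds<\infty,
\end{equation}
and almost surely infinite otherwise.
\end{enumerate}
\end{theorem}

So the $o(n)$ error in \cite{ran} is in fact $O(\log n)$, in all directions at once and with no moment assumption. The order $\log n$ is attained when the weights $W_v$ are bounded away from $0$. If $\Phi(s)$ is at least a power of $s$ near $0$, as for uniform or gamma weights, then the error is bounded on the whole quadrant. Intermediate rates also occur. If $\Phi(s)=\exp(-s^{-\gamma})$ near $0$, then $\Delta_n$ is bounded for $\gamma<1$, has order $\log\log n$ for $\gamma=1$, and has order $(\log n)^{1-1/\gamma}$ for $\gamma>1$. We do not identify the optimal constants in (ii).

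The form of $\Psi$ is modelled on a theorem of Damron, Lam and Wang \cite{dlw} for critical undirected first-passage percolation, where a similar sum of quantiles decides whether the passage time to infinity is finite. For unit weights, the order $\log n$ of $M_n$ is the counterpart of the estimate of \cite{vv} mentioned above.

Even when \eqref{eq:test} fails, large errors occur only near the critical line. For $\theta>0$, let $\Cc_\theta=\{v\in\ZZ^2_{\ge0}:v_1\ge\theta v_2\}$.

\begin{theorem}\label{th:cone}
Suppose that $\EE\xi<\infty$. Then almost surely, for every $\theta>(1-p)/p$,
\[\sup_{v\in\Cc_\theta}\big(F(v)-F_H(v)\big)<\infty .\]
\end{theorem}

By symmetry, if $\EE\eta<\infty$, the same holds for $F-F_V$ on the other side of the critical line. In the model of Barraquand and Corwin we can compute the law of the largest error.

\begin{theorem}\label{th:exp}
Let $\xi$ and $\eta$ be exponential with rates $\alpha$ and $\beta$, and let $p=\beta/(\alpha+\beta)$. Then $\sup_vR(v)$ is exponential with rate $\alpha+\beta$.
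\end{theorem}

After a rotation by $180^\circ$, the point to half-line time of \cite{bc} is $T(v)=\min_{j\ge0}F((j,-j);v)$. Every path in this minimum meets the non-negative $x$-axis, so $F_V(v)\le T(v)\le F(v)$. Along a ray above the critical line, $F_H(v)=0$ with probability tending to one, by the reflection of Lemma \ref{le:zero} below. On that event, $0\le F(v)-T(v)\le M_\infty$. The Tracy--Widom limit of \cite{bc} therefore also holds for the point-to-point passage time.

Our last result lets the starting point vary. To state it, suppose that $\om_v$ is Bernoulli($p_0$) with $p_0>0$, and fix $x>(1-p_0)/p_0$. With $q_0=1-p_0$, define positive constants by
\[\chi^3=\sqrt{\frac{p_0q_0}{x}}\,(\sqrt{p_0x}-\sqrt{q_0})^2(\sqrt{q_0x}+\sqrt{p_0})^2,\qquad
\tau^2=\frac{4\chi x^{3/2}}{\sqrt{p_0q_0}},\qquad \rho=p_0-\sqrt{\frac{p_0q_0}{x}}.\]
Let $u_n(a,s)=(\lfloor nsx+\tau n^{2/3}a\rfloor,\lfloor ns\rfloor)$. On $\RR^4_\uparrow=\{(a,s;b,t):s<t\}$, set
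\[\Lc_n(a,s;b,t)=\frac{n(t-s)f_H(x,1)+\rho\tau n^{2/3}(b-a)-F(u_n(a,s);u_n(b,t))}{\chi n^{1/3}},\]
and define $\Lc_n^H$ in the same way from $F_H$. The sign and the constant $\chi$ follow \cite{dv}, and differ from those printed in the preprint \cite{ran}. Let $\Lc$ be the directed landscape \cite{dov}. We use two known results about the SJ model.
\begin{enumerate}
\item[(A)] $\Lc_n^H(0,0;\cdot,1)$ converges in law, uniformly on compact sets, to the parabolic Airy$_2$ process $\Lc(0,0;\cdot,1)$ \cite[Corollary 6.11]{dnv}.
\item[(B)] There is a coupling in which almost surely $\Lc_n^H\to\Lc$ in the hypograph sense on $\RR^4_\uparrow$ \cite[Theorem 13.7]{dv}. This means that for each $z\in\RR^4_\uparrow$ we have $\limsup\Lc_n^H(z_n)\le\Lc(z)$ for all sequences $z_n\to z$, and $\Lc_n^H(z_n)\to\Lc(z)$ for some such sequence.
\end{enumerate}

\begin{theorem}\label{th:kpz}
\begin{enumerate}
\item[(i)] Suppose that one of $\xi,\eta$ has a finite exponential moment. There is a constant $C$ such that almost surely, for all large $n$ and all $u\le v$ in $[-n,n]^2$,
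\[F(u;v)-\max(F_H(u;v),F_V(u;v))\le C\log n .\]
\item[(ii)] In the Bernoulli setting above, with any law for $\eta$, almost surely
\[\sup_K|\Lc_n-\Lc_n^H|=O(n^{-1/3}\log n)\]
for every compact $K\subset\RR^4_\uparrow$. Moreover, (A) and (B) hold with $\Lc_n$ in place of $\Lc_n^H$.
\end{enumerate}
\end{theorem}

The extension of (A) to the generalized model was left open in \cite[Section 4]{ran}. The hypograph topology in (B) is inherited from the SJ model; by (ii), uniform convergence on compact sets for $\Lc_n^H$ would transfer as well.

\section{Proof of Theorem \ref{th:main}}

We call $|v|$ the \emph{time} of $v$ and $v_1$ its \emph{position}, and write $\site it=(i,t-i)$. A horizontal step increases the position by one, and a vertical step leaves it unchanged. Stopping times refer to the filtration generated by the variables at vertices up to a given time.

The first assertion of the next lemma is a consequence of \cite[Lemma 3.1]{ran}. We include a direct proof.

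\begin{lemma}\label{le:cross}
For each $v\in\ZZ^2_{\ge0}$ there is a path $\pi_v$ from $0$ to $v$ which attains $F_H(v)$ and whose vertical edges off the $y$-axis are all free. If $\gamma$ is a path from $0$ whose position at time $|v|$ is at most $v_1$, then $\gamma$ meets $\pi_v$ at or after the last visit of $\pi_v$ to the $y$-axis.
\end{lemma}

\begin{proof}
Vertical edges cost nothing for $F_H$, so $F_H(i,j)$ is non-increasing in $j$. It is non-decreasing in $i$, since a path to $(i+1,j)$ can be stopped in column $i$ and completed vertically. Hence $F_H(u-e_1)\le F_H(u-e_2)$ for every $u$ off the axes. In the recursion
\[F_H(u)=\min(F_H(u-e_1)+\om_u,\,F_H(u-e_2)),\]
the first term is therefore a minimizer whenever $B_u=0$.

Build $\pi_v$ backwards from $v$. At a vertex $u$ off the axes, step to $u-e_1$ if $B_u=0$, and to any minimizer if $B_u=1$. On reaching an axis, follow it to the origin. This path has the required properties.

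The position of $\pi_v$ minus that of $\gamma$ is at most $0$ when $\pi_v$ last visits the $y$-axis, and at least $0$ at time $|v|$. It changes by at most one per step, so it vanishes in between.
\end{proof}

This already proves (i). The lower bound is clear. For the upper bound, let $\gamma$ attain $M_{|v|}$. Suppose first that its final position is at most $v_1$. Follow $\gamma$ to the meeting point given by Lemma \ref{le:cross}, and then follow $\pi_v$. The second part has no vertical weight, so $F(v)\le M_{|v|}+F_H(v)$. If the final position is larger than $v_1$, exchanging the coordinates gives $F(v)\le M_{|v|}+F_V(v)$.

The next lemma shows that (i) is nearly an equality at some vertex of each antidiagonal.

\begin{lemma}\label{le:tight}
There are random vertices $v_t$ with $|v_t|=t$, for $t\ge2$, such that $R(v_t)\ge M_t-W_{v_t}$ and the variables $W_{v_t}$ are i.i.d.\ with distribution function $\Phi$.
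\end{lemma}

\begin{proof}
From any $u\in\ZZ^2_{\ge0}$, follow free edges backwards until an axis is reached. If it is the $y$-axis then $F_H(u)=0$, and otherwise $F_V(u)=0$.

Let $i$ be the largest element of $\{0,\dots,t-2\}$ with $F_H(\site i{t-1})=0$; the value $0$ always qualifies. Then $F_V(\site{i+1}{t-1})=0$, either because this vertex is on the $x$-axis or because $F_H$ is positive there. These two vertices are the predecessors of $v_t=\site{i+1}t$. Hence $F_H(v_t)\le\om_{v_t}$ and $F_V(v_t)\le\tom_{v_t}$, while $F(v_t)\ge M_t$. Finally, $v_t$ is determined by the variables up to time $t-1$, which gives the claim on the law of the $W_{v_t}$.
\end{proof}

It remains to estimate $M_n$. We follow intervals of vertices forward in time, in the spirit of the description of balls by reflected random walks in \cite{vv}. An \emph{interval} $I=[l,r]$ at time $t$ is the set $\{\site it:l\le i\le r\}$, and its \emph{width} is $|I|=r-l+1$. Let $I'$ be the set of vertices at time $t+1$ whose free edge starts in $I$. For non-empty $I$,
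\begin{equation}\label{eq:free}
I'=\big[\,l+1-B_{\site l{t+1}},\ r+1-B_{\site{r+1}{t+1}}\,\big],\qquad |I'|-|I|=B_{\site l{t+1}}-B_{\site{r+1}{t+1}}.
\end{equation}
Given $b\ge0$, let $I^+\supset I'$ consist of the positions $l+1,\dots,r$ at time $t+1$, together with $l$ if $\tom_{\site l{t+1}}\le b$ and with $r+1$ if $\om_{\site{r+1}{t+1}}\le b$. The increment $|I^+|-|I|$ lies in $\{-1,0,1\}$ and has mean
\[\PP(\tom\le b)+\PP(\om\le b)-1=\Phi(b).\]
If $F\le s$ on $I$, then $F\le s$ on $I'$ and $F\le s+b$ on $I^+$.

The key step is that a single payment of $b$ biases the width upwards on the scale $1/\Phi(b)$. Put
\[\delta=\Big(5+\frac1{p(1-p)}\Big)^{-1},\qquad q=\frac{1+\delta}{2+\delta}>\frac12 .\]

\begin{lemma}\label{le:stage}
Let $w,h,h'$ be positive integers with $w\ge2h$ and $h\le h'\le(1+\delta)h$, and let $\Phi(b)\ge1/h$. Suppose that at a stopping time we are given an interval of width $w$ on which $F\le s$, with the interval and $s$ determined by the past. Then at a later finite stopping time there is an interval, determined by the past, of width $w+h'$ or $w-h$, on which $F\le s+b$. Given the past at the first time, the width is $w+h'$ with probability at least $q$.
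\end{lemma}

\begin{proof}
We condition on the past throughout. Let $I_0=J_0$ be the given interval, and define
\[I_{j+1}=I_j',\qquad J_{j+1}=\begin{cases}J_j^+&\text{if }J_j=I_j,\\ J_j'&\text{otherwise.}\end{cases}\]
By induction, $I_j\subset J_j$, $F\le s$ on $I_j$, and $F\le s+b$ on $J_j$. Set
\[D_j=|J_j|-w,\qquad g_j=|J_j|-|I_j|,\qquad A_j=\Phi(b)\,\#\{i<j:g_i=0\}.\]
Let $T$ be the first $j$ with $D_j\in\{-h,h'\}$. The interval we produce is $J_T$. Before $T$, the process $D$ increases at each step with conditional probability at least $p(1-p)$, so $\EE T<\infty$. Up to $T$, both $D_j-A_j$ and $g_j-A_j$ are martingales with bounded increments.

Let $\sigma\le T$ be the first $j$ with $|D_j|\ge h$ or $g_j\ge h$, and put $m=\EE A_\sigma=\EE g_\sigma$. We claim that $m\ge\delta h$. The increments of $g$ are at most $2$, so $g_\sigma\le h+1\le2h$ and
\begin{equation}\label{eq:g}
\EE g_\sigma^2\le2hm .
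\end{equation}
For $j<\sigma$ we have $|I_j|>w-2h\ge0$, so $I_j$ is non-empty. If also $g_j>0$, then $I_j$ and $J_j$ differ at one endpoint at least. By \eqref{eq:free}, the increment $g_{j+1}-g_j$ then has conditional mean $0$ and conditional variance at least $2p(1-p)$. If $g_j=0$, then $g_{j+1}^2\ge g_j^2$. With \eqref{eq:g}, this gives
\[\EE\,\#\{j<\sigma:g_j>0\}\le\frac{\EE g_\sigma^2}{2p(1-p)}\le\frac{hm}{p(1-p)} .\]
Also $\EE\,\#\{j<\sigma:g_j=0\}=m/\Phi(b)\le hm$. Adding the two bounds,
\[\EE\sigma\le\Big(1+\frac1{p(1-p)}\Big)hm .\]
For $j<\sigma$, the conditional mean of $D_{j+1}^2-D_j^2$ is at most $1+2h(A_{j+1}-A_j)$. Hence $\EE D_\sigma^2\le\EE\sigma+2hm$, and
\[h^2\le\EE(D_\sigma^2+g_\sigma^2)\le\EE\sigma+4hm\le hm/\delta .\]
This proves the claim.

Now let $P=\PP(D_T=h')$. By optional stopping, $Ph'-(1-P)h=\EE A_T\ge m\ge\delta h$. Thus $P\ge(1+\delta)h/(h+h')\ge q$.
\end{proof}

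We will twice use the following consequence of summation by parts. If $b_1\ge b_2\ge\dots\ge0$ and $D\ge0$, then
\begin{equation}\label{eq:abel}
\sum_{k=1}^md_k\le D\ \text{ for all }m\qquad\Longrightarrow\qquad\sum_{k=1}^mb_kd_k\le b_1D\ \text{ for all }m.
\end{equation}

\begin{proposition}\label{pr:upper}
There are a constant $C=C(p)$ and an almost surely finite $Z_1$ such that $M_n\le C\Psi(n)+Z_1$ for all $n\ge1$. If one of $\xi,\eta$ has a finite exponential moment, then $Z_1$ can be chosen to have an exponentially decaying tail.
\end{proposition}

\begin{proof}
Let $w_k=\lfloor(1+\delta/2)^{k+k_0}\rfloor$ for $k\ge0$, and $h_k=w_k-w_{k-1}$ for $k\ge1$. Choose $k_0=k_0(p)$ so large that for all $k\ge1$,
\[2\le h_k\le w_k/2,\qquad(1+\delta/4)h_k\le h_{k+1}\le(1+\delta)h_k .\]
Set $b_k=a_{\lfloor\log_2h_k\rfloor}$. These numbers are non-increasing, at most $a_1$, and satisfy $\Phi(b_k)\ge1/h_k$. Since $h_k$ grows geometrically, each integer equals $\lfloor\log_2h_k\rfloor$ for a bounded number of indices $k$. Therefore
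\begin{equation}\label{eq:sumb}
\sum_{k\ge1:\,w_k\le n}b_k\le C'\Psi(n),\qquad C'=C'(p).
\end{equation}

We now run an infinite sequence of stages. Each stage starts from an interval and has a \emph{rank}. The first starts from $\{0\}$ and has rank $0$.
\begin{itemize}
\item A stage of rank $k\ge1$ starts from an interval of width $w_k$. We apply Lemma \ref{le:stage} with $h=h_k$, $h'=h_{k+1}$ and $b=b_k$, and we pay $b_k$. The next stage has rank $k+1$ or $k-1$, according to the new width.
\item A stage of rank $0$ starts from an interval of width less than $w_1$. We repeatedly replace the interval $[l,r]$ at time $t$ by $[l+1-B_{\site l{t+1}},r+1]$ at time $t+1$, and pay $\om_{\site{r+1}{t+1}}$. Each such step increases the width by $B_{\site l{t+1}}$. We stop when the width is $w_1$, and the next stage has rank $1$.
\end{itemize}
At the end of each stage, $F$ is bounded on the current interval by the total paid so far.

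Let $K_j$ be the rank of stage $j\ge0$. The ranks move by $\pm1$, with conditional drift at least $2\mu$, where $\mu=q-1/2$. By Azuma's inequality,
\[\PP(K_j\le\mu j-y)\le e^{-(\mu j+y)^2/(8j)}\le e^{-\mu^2j/8-\mu y/4}\qquad(j\ge1,\ y\ge0).\]
So $Y=\sup_{j\ge0}(\mu j-K_j)\ge0$ has an exponential tail. If $V_k$ is the total number of stages of rank $k$, then
\begin{equation}\label{eq:visits}
V_0+\dots+V_m\le1+(m+Y)/\mu\qquad\text{for all }m\ge0 .
\end{equation}
In particular $V_0<\infty$, so the total $Z_0$ paid in stages of rank $0$ is finite.

Given $n$, let $m\ge1$ be the least index with $w_m>n$. When the rank first reaches $m$, the current interval lies in the quadrant and has width larger than $n$, so the time is at least $n$. Thus $M_n$ is at most the total paid until then. By \eqref{eq:visits}, \eqref{eq:abel} with $d_k=V_k-1/\mu$, and \eqref{eq:sumb},
\[M_n\le Z_0+\sum_{k=1}^{m-1}b_kV_k\le\frac{C'}\mu\Psi(n)+Z_0+a_1\Big(1+\frac Y\mu\Big).\]
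This is the first assertion.

For the second, we may assume by symmetry that $\xi$ has an exponential moment. Let $N$ be the total number of steps in stages of rank $0$. The variables $B_{\site l{t+1}}$ used in these steps, continued by independent copies after the last one, form an i.i.d.\ Bernoulli($p$) sequence. Its first $N$ terms contain at most $w_1V_0$ ones. Hence
\[\PP(N>j)\le\PP(w_1V_0>pj/2)+\PP(\mathrm{Bin}(j,p)\le pj/2),\]
which decays exponentially in $j$. In the same way, $Z_0$ is the sum of the first $N$ terms of an i.i.d.\ sequence $X_1,X_2,\dots$ with the law of $\om$. Thus
\[\PP(Z_0>y)\le\PP(N>\ep y)+\PP(X_1+\dots+X_{\lfloor\ep y\rfloor}>y).\]
For small $\ep>0$, both terms decay exponentially in $y$.
\end{proof}

For the lower bound we place independent barriers in disjoint annuli, as is done in critical percolation.

\begin{proposition}\label{pr:lower}
There are a constant $c=c(p)>0$ and an almost surely finite $Z_2$ such that $M_n\ge c\Psi(n)-Z_2$ for all $n\ge1$.
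\end{proposition}

\begin{proof}
Define
\[Q_k=\{\site it:0\le t\le4^k,\ |i-(1-p)t|\le2^k\},\qquad\Ac_k=Q_{k+1}\setminus Q_k .\]
Fix $k\ge1$ and let $L=2^k$. Call an edge \emph{open} if it is free or has weight less than $a_k$. Horizontal and vertical edges are open with probabilities $1-p+\ep_1$ and $p+\ep_2$, where $\ep_1,\ep_2\ge0$ and $\ep_1+\ep_2=\PP(W<a_k)\le1/L$.

Start from $[l_0,r_0]=[-3L/2,3L/2]$ at time $0$. As long as $l_t\le r_t$, examine the two vertices $\site{l_t}{t+1}$ and $\site{r_t+1}{t+1}$. Set $l_{t+1}=l_t$ if the vertical edge into the first is open, and $l_{t+1}=l_t+1$ otherwise. Set $r_{t+1}=r_t+1$ if the horizontal edge into the second is open, and $r_{t+1}=r_t$ otherwise. A path can leave the moving interval $[l_t,r_t]$ only through an edge which is not open and which ends at an examined vertex.

Let $E_k$ be the event that the interval eventually becomes empty and all examined vertices lie in $\Ac_k$. It depends only on the variables in $\Ac_k$, so the events $E_k$ are independent. On $E_k$, every path from the origin to a time $n\ge4^{k+1}$ contains an edge of weight at least $a_k$ ending in $\Ac_k$. Therefore
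\begin{equation}\label{eq:barriers}
M_n\ge\sum_{k=1}^{m}a_k\mathbf 1_{E_k},\qquad m=\lfloor\log_4n\rfloor-1 .
\end{equation}

We claim that $\PP(E_k)\ge2c_1$ for all large $k$, where $c_1>0$ depends only on $p$. The two vertices examined at each step are distinct. So, if we continue $l$ and $r$ with independent steps after the interval empties, they are independent random walks whose steps are Bernoulli with means $1-p-\ep_2$ and $1-p+\ep_1$. Subtract $(1-p)t$ from each, and rescale space by $L$ and time by $L^2$. By Donsker's theorem, every subsequential limit is a pair of independent Brownian motions with variance $p(1-p)$ and drifts in $[-1,1]$, started at $-3/2$ and $3/2$.

Let $\psi$ equal $3/2$ on $[0,1]$ and decrease linearly to $-1$ on $[1,3]$. With probability bounded below uniformly in the drifts, the two Brownian motions stay at distance less than $1/4$ from $-\psi$ and $\psi$ on $[0,3]$. When the rescaled walks do so and $L>8$, they cross before time $3L^2$, and the examined vertices lie in $Q_{k+1}$ and avoid $Q_k$. This proves the claim.

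By the strong law of large numbers, there is a finite $D\ge0$ with $\sum_{k\le m}(c_1-\mathbf 1_{E_k})\le D$ for all $m$. Then \eqref{eq:abel} and \eqref{eq:barriers} give $M_n\ge c_1\sum_{k\le m}a_k-a_1D$. Since $\lfloor\log_2n\rfloor\le2m+3$ and $a_k$ is non-increasing, $\Psi(n)\le2\sum_{k\le m}a_k+3a_1$. The proposition follows.
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. The upper bounds in (ii) follow from (i) and Proposition \ref{pr:upper}. Since $\Phi(a_1)\ge1/2$, the Borel--Cantelli lemma shows that for all large $n$ there is a $t\in[n/2,n]$ with $W_{v_t}\le a_1$. For such $n$, Lemma \ref{le:tight} gives $\Delta_n\ge M_{\lceil n/2\rceil}-a_1$. As $\Psi(\lceil n/2\rceil)\ge\Psi(n)-a_1$, the lower bound in (ii) follows from Proposition \ref{pr:lower}, after enlarging $Z$ to cover the remaining values of $n$.

For (iii), note that $a_k>s$ if and only if $\Phi(s)<2^{-k}$. Hence
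\[\sum_{k\ge1}a_k=\int_0^{a_1}\#\{k\ge1:\Phi(s)<2^{-k}\}\,ds,\]
and the integrand is within $1$ of $\log_2(1/\Phi(s))$. Since $\Phi$ is non-decreasing and $\Phi(a_1)\ge1/2$, the sum is finite exactly when \eqref{eq:test} holds. If the sum is infinite, then $\sup_vR(v)=M_\infty=\infty$ by (ii). If it is finite, then $\sup_vR(v)\le M_\infty<\infty$ by (ii). In that case $a_k\to0$, so $\liminf_tW_{v_t}=0$ almost surely, and Lemma \ref{le:tight} gives $\sup_vR(v)\ge M_\infty$. \qed

\section{Proof of Theorem \ref{th:cone}}

Write $\kappa=(1-p)/p$. We first record that $F_V$ vanishes below the critical line; compare \cite[Lemma 3.2]{ran}.

\begin{lemma}\label{le:zero}
For each $\theta>\kappa$ there is a $c>0$ such that $\PP(F_V(v)>0)\le e^{-c|v|}$ for all $v\in\Cc_\theta$.
\end{lemma}

\begin{proof}
Let $l_0=0$ and $l_{t+1}=l_t+1-B_{\site{l_t}{t+1}}$. By induction, $F_V(\site it)=0$ for $l_t\le i\le t$. The variable $l_t$ is Binomial$(t,1-p)$, while a vertex of $\Cc_\theta$ at time $t$ has position at least $\theta t/(1+\theta)$. Since $\theta/(1+\theta)>1-p$, Hoeffding's inequality gives the result.
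\end{proof}

If $\PP(\xi=0)>0$, then \eqref{eq:test} holds, and Theorem \ref{th:cone} follows from Theorem \ref{th:main}(iii), Lemma \ref{le:zero} and the Borel--Cantelli lemma. We may therefore assume that $\xi>0$ almost surely. By \cite[Lemma 3.2]{ran}, the convex function $\phi(x)=f_H(x,1)$ is then positive exactly when $x>\kappa$.

We will bound the height at which $\pi_v$ leaves the $y$-axis, uniformly over $v\in\Cc_\theta$. The tool is a stationary Busemann function. We build it by the averaging and weak limit method of Hoffman \cite{hof} and Damron and Hanson \cite{dh}.

\begin{lemma}\label{le:bus}
Let $z\in\ZZ^2$ have positive coordinates. On an extension of the probability space there is a random function $G:\ZZ^2\to\RR$ with $G(0)=0$ such that the following hold almost surely.
\begin{enumerate}
\item[(a)] For all $u$, we have $G(u)=\min(\om_{u+e_1}+G(u+e_1),\,G(u+e_2))$ and $G(u+e_1)\le G(u)$.
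\item[(b)] There is a random linear function $\ell$ with $-G(ny)/n\to\ell(y)$ for all $y\in\ZZ^2$. It satisfies $\ell\le f_H$ on $\ZZ^2_{\ge0}$ and $\ell(z)=f_H(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be uniform on $\{N+1,\dots,2N\}$ and let $U$ be uniform on $\{0,\dots,L\}^2$, where $L=\lfloor\sqrt N\rfloor$. Take them independent of each other and of the weights. Put $w=nz+U$, and let
\[G_N(u)=F_H(u;w)-F_H(0;w)\quad\text{for }u\le w,\]
with $G_N(u)=0$ otherwise. For each fixed $u$, the function $G_N$ satisfies (a) at $u$ once $N$ is large. A unit shift changes the law of $w$ by $O(1/L)$ in total variation. Hence the joint law of the weights and the increments of $G_N$ in any finite box is asymptotically shift invariant.

By translation invariance and telescoping in $n$,
\begin{equation}\label{eq:mean}
-\EE G_N(z)=\frac1N\,\EE\big[F_H(2Nz+U)-F_H(Nz+U)\big]\longrightarrow f_H(z).
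\end{equation}
For the limit we used that, for $j\in\{N,2N\}$, subadditivity gives
\[\EE F_H((j+L)z)-Lz_1\EE\om\le\EE F_H(jz+U)\le\EE F_H(jz)+L\,\EE\om .\]

The horizontal increments $G_N(u)-G_N(u+e_1)$ lie in $[0,\om_{u+e_1}]$. The vertical increments are non-negative, and $G_N(z)-G_N(z_1,0)$ is a sum of $z_2$ of them. By \eqref{eq:mean} this sum has bounded mean. Asymptotic shift invariance now shows that every increment is tight. Let $G$ be a subsequential weak limit, taken jointly with all the variables $(B_v,\xi_v,\eta_v)$. Then (a) holds, and the increments of $G$ are stationary. They are integrable by Fatou's lemma. Applying Fatou's lemma to the non-negative variables $G_N(z)+\sum_{i=1}^{z_1}\om_{(i,0)}$ and using \eqref{eq:mean}, we get $-\EE G(z)\ge f_H(z)$.

By the ergodic theorem, $-G(ny)/n$ converges almost surely and in $L^1$ to some $\ell(y)$. Shifting the origin by $e\in\{e_1,e_2\}$ changes $G(ny)-G(0)$ by $[G(ny+e)-G(ny)]-[G(e)-G(0)]$, which is tight in $n$. So $\ell(y)$ is invariant under all shifts. It is thus the conditional expectation of $-G(y)$ given the shift-invariant $\sigma$-field, and in particular it is additive in $y$. Iterating (a) gives
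\begin{equation}\label{eq:dom}
G(u)-G(v)\le F_H(u;v)\qquad(u\le v).
\end{equation}
Hence $\ell\le f_H$ on $\ZZ^2_{\ge0}$. Since $\EE\ell(z)=-\EE G(z)\ge f_H(z)$, we have $\ell(z)=f_H(z)$ almost surely.
\end{proof}

It is enough to prove the theorem for a fixed $\theta>\kappa$. Let $c_0=f_H(1,1/\theta)>0$. By monotonicity, as $|v|\to\infty$ in $\Cc_\theta$,
\begin{equation}\label{eq:conelower}
F_H(v)\ge F_H(v_1,\lfloor v_1/\theta\rfloor)=(c_0+o(1))v_1 .
\end{equation}

A path which is optimal for the horizontal weights $B_v$ can be chosen independently of the $\xi_v$. Using it for $F_H$ and applying \eqref{eq:sepp} gives
\[\phi(x)\le(\EE\xi)\big(\sqrt{px}-\sqrt{1-p}\big)^2\qquad(x\ge\kappa).\]
By convexity, the right derivative satisfies $\phi'_+(\kappa+\ep)\le\phi(\kappa+2\ep)/\ep=O(\ep)$. So we can choose $z$ with positive integer coordinates such that $x_*=z_1/z_2>\kappa$ and $\phi'_+(x_*)<c_0$.

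Take $G$ and $\ell$ from Lemma \ref{le:bus}, and write $\ell(x,y)=\ell_1x-\ell_2y$. By homogeneity and continuity, $\ell_1x-\ell_2\le\phi(x)$ for all $x>0$, with equality at $x_*$. It follows that $\ell_1\le\phi'_+(x_*)<c_0$. It also follows that $\ell_1\kappa-\ell_2\le0<\ell_1x_*-\ell_2$, so $\ell_1>0$ and $\ell_2\ge\ell_1\kappa>0$. Therefore $G(0,j)\to\infty$, and
\[H=\max\{j\ge0:G(0,j)\le0\}\]
is finite.

Let $\gamma$ be an infinite path from the origin which always steps to a minimizer in (a). Its horizontal weight up to $\gamma_t$ is $-G(\gamma_t)$, so \eqref{eq:dom} gives $F_H(\gamma_t)=-G(\gamma_t)$. If $\gamma_t=(i,j)$, then since $G$ is non-decreasing vertically,
\[F_H(\gamma_t)\le-G(i,0)=(\ell_1+o(1))\,i\qquad\text{as }i\to\infty .\]
Comparing with \eqref{eq:conelower}, we see that $\gamma_t\notin\Cc_\theta$ for all large $t$.

Now let $v\in\Cc_\theta$ with $|v|$ large, and let $(0,k)$ be the last vertex of $\pi_v$ on the $y$-axis. The position of $\gamma$ at time $|v|$ is less than $v_1$. By Lemma \ref{le:cross}, $\gamma$ meets $\pi_v$ at a vertex $y$ at or after $(0,k)$. Initial segments of $\pi_v$ are optimal for $F_H$, and the $y$-axis costs nothing, so $F_H((0,k);y)=F_H(y)=-G(y)$. By \eqref{eq:dom},
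\[G(0,k)\le F_H((0,k);y)+G(y)=0 .\]
Thus $k\le H$. Using $\pi_v$ as a path for $F$, we obtain
\[F(v)\le F_H(v)+\sum_{j=1}^H\tom_{(0,j)}\]
for all but finitely many $v\in\Cc_\theta$. The event in the theorem depends only on the weights, so it has probability one on the original space as well. \qed

\section{Proof of Theorem \ref{th:exp}}

By Theorem \ref{th:main}(iii), it is enough to find the law of $M_\infty$. We use a stationary solution of the backward recursion, based on the zero temperature form of the beta--gamma identity. See \cite{thi} for stationary versions of this model.

Put $\lambda=\alpha+\beta$, and let $X,X'$ be independent exponentials with rates $\alpha,\beta$. Their minimum is exponential with rate $\lambda$ and is independent of $X-X'$. By the lack of memory property, $X-X'$ has the law of $\om_v-\tom_v$. So if $G(v)$ is exponential with rate $\lambda$ and independent of the weights at $v$, then $(G(v)+\om_v,\,G(v)+\tom_v)$ has the law of $(X,X')$.

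Fix $n$. Let $G(v)$, for $|v|=n$, be i.i.d.\ exponentials with rate $\lambda$, independent of the weights. Define $G$ at earlier times by
\[G(u)=\min(\om_{u+e_1}+G(u+e_1),\ \tom_{u+e_2}+G(u+e_2)).\]
Distinct vertices $u$ at the same time use disjoint pairs of edges. By backward induction, the values of $G$ at each time $t\le n$ are therefore i.i.d.\ exponentials with rate $\lambda$, independent of the weights up to time $t$. Since $G(0)=\min_{|v|=n}(F(v)+G(v))$, conditioning on the weights gives
\begin{equation}\label{eq:laplace}
e^{-\lambda s}=\PP(G(0)>s)=\EE\exp\Big(-\lambda\sum_{|v|=n}(s-F(v))^+\Big)\qquad(s\ge0).
\end{equation}
Here the minimum and the sum run over $v\in\ZZ^2_{\ge0}$.

On $\{M_\infty>s\}$, the sum in \eqref{eq:laplace} vanishes for large $n$. We claim that on $\{M_\infty<s\}$ it tends to infinity almost surely. Fix a rational $s'\ge0$, and let $S_t=\{v:|v|=t,\ F(v)\le s'\}$. If $S_t=[l,r]$ is an interval, then $[l+1,r]\subset S_{t+1}\subset[l,r+1]$. So every $S_t$ is an interval, possibly empty. The width of a non-empty $S_t$ decreases by one if both $\tom_{\site l{t+1}}$ and $\om_{\site{r+1}{t+1}}$ exceed $s'$, and this has a fixed positive probability $\ep$. Given the past, an interval of width at most $k$ thus becomes empty with probability at least $\ep^k$. By L\'evy's zero--one law, $|S_t|\to\infty$ almost surely on the event that $S_t$ is never empty. Taking $s'\in(M_\infty,s)$ proves the claim.

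Letting $n\to\infty$ in \eqref{eq:laplace}, we get $\PP(M_\infty>s)\le e^{-\lambda s}\le\PP(M_\infty\ge s)$ for all $s\ge0$. Hence $M_\infty$ is exponential with rate $\lambda$. \qed

\section{Proof of Theorem \ref{th:kpz}}

Let $M_n(u)$ be the analogue of $M_n$ for paths started at $u$. By Theorem \ref{th:main}(i), the difference in (i) is at most $M_{4n}(u)$. By Proposition \ref{pr:upper} and the bound $\Psi(4n)\le a_1\log_2(4n)$, there is a constant $C$ with
\[\PP(M_{4n}(u)>C\log n)\le n^{-4}\]
for all large $n$. A union bound over the $(2n+1)^2$ starting points and the Borel--Cantelli lemma prove (i).

In the setting of (ii), we have $\xi\le1$ almost surely, so (i) applies. Also $p_0\le p$, so we can fix $\theta$ with $\kappa<\theta<x$. Let $K\subset\RR^4_\uparrow$ be compact, and consider the pairs $u=u_n(a,s)$, $v=u_n(b,t)$ with $(a,s;b,t)\in K$. For large $n$, they all lie in a box of side $O(n)$ centred at the origin, and they satisfy $v-u\in\Cc_\theta$ and $|v-u|\ge c_Kn$ for some $c_K>0$. There are $O(n^4)$ such pairs. By Lemma \ref{le:zero}, $F_V(u;v)=0$ for all of them outside an event of exponentially small probability. Together with (i), this shows that
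\[0\le F(u;v)-F_H(u;v)\le C_K\log n\]
for all these pairs, outside an event whose probability is summable in $n$. Dividing by $\chi n^{1/3}$ gives the stated bound on $\Lc_n-\Lc_n^H$.

Because the exceptional probabilities are summable, this bound holds almost surely under any coupling of the models for different $n$. In particular it holds for the coupling in (B), once each copy of the horizontal weights is completed to a copy of the full model. Neither mode of convergence in (A) and (B) is affected by adding a function that tends to zero uniformly on compact subsets of $\RR^4_\uparrow$. So both statements hold for $\Lc_n$. \qed

\end{document}
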